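\documentclass[12pt,letterpaper]{amsart}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}

\begin{document}

\title[Shrinking Ricci--Bourguignon solitons]
{Complete shrinking gradient Ricci--Bourguignon solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C25, 53C21, 53E20}
\keywords{Ricci--Bourguignon flow; gradient $\rho$-Einstein solitons; shrinking solitons; rotational symmetry}

\begin{abstract}
We determine the values $\rho\leq1/4$ for which every complete three-dimensional shrinking gradient $\rho$-Einstein soliton is a quotient of $\R^3$, $\R\times\Sp^2$, or $\Sp^3$. They are exactly $0$, $1/5$, and $1/4$. We prove the corresponding theorem for locally conformally flat solitons in every dimension. In particular, we construct non-Einstein shrinking solitons on $\Sp^n$ for all $n\geq3$. This disproves a conjecture of Catino and Mazzieri for $n=3$ and answers their existence question for $n\geq4$.
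\end{abstract}

\maketitle

\section{Introduction}

The Ricci--Bourguignon flow $\partial_tg=-2(\Ric-\rho Rg)$ was proposed by Bourguignon \cite{Bou81}. It is the Ricci flow when $\rho=0$, and after a change of time scale it tends to the Yamabe flow as $\rho\to-\infty$. Catino, Cremaschi, Djadli, Mantegazza, and Mazzieri proved short-time existence on closed $n$-manifolds for $\rho<\frac1{2(n-1)}$ \cite{CCDMM17}. Its gradient solitons, called {\it gradient $\rho$-Einstein solitons}, are the solutions $(M^n,g,f,\lambda)$ of
\begin{equation}\label{sol}
\Ric+\nabla^2f=(\rho R+\lambda)g,\qquad\lambda\in\R.
\end{equation}
A soliton is shrinking if $\lambda>0$. We call a complete shrinking soliton {\it standard} if its universal cover is homothetic to $\R^n$, $\R\times\Sp^{n-1}$, or $\Sp^n$.

For $\rho=0$, every complete three-dimensional shrinking gradient soliton is standard. This is due to Ivey \cite{Ive93}, Perelman \cite{Per03}, Ni and Wallach \cite{NW08}, and Cao, Chen, and Zhu \cite{CCZ08}. Kotschwar proved the same for rotationally symmetric solitons in all dimensions \cite{Kot08}, and Zhang for locally conformally flat ones \cite{Zha09}. At the other end of the family, Maeta classified complete gradient Yamabe solitons without curvature assumptions \cite{Mae26}.

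The case $\rho\neq0$ was first studied by Catino and Mazzieri \cite{CM16}. They showed that complete three-dimensional shrinking solitons are standard when $\rho=1/4$. For $0<\rho<\frac1{2(n-1)}$, Catino, Mazzieri, and Mongodi classified noncompact shrinking solitons with bounded curvature, nonnegative Ricci curvature, and nonnegative radial sectional curvature \cite{CMM15}. Rigidity under pinching or Bach tensor conditions was studied in \cite{Hua16,ABR25,Bel26}.

The first item in the list of open questions in \cite{CM16} has two parts. Catino and Mazzieri conjectured that every compact three-dimensional shrinking gradient $\rho$-Einstein soliton with $\rho<1/4$ is a quotient of the round sphere. They also asked for nontrivial compact examples with $\rho<\frac1{2(n-1)}$ in dimension $n\geq4$.

In this paper, we settle both parts, and we find all $\rho$ in the parabolic range for which the classification of Ricci shrinkers persists. Set
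\[
\rho_n=\frac{2}{(n-1)(n+2)}.
\]
We say that $(M^n,g)$ satisfies (C) if $n=3$, or if $n\geq4$ and $g$ is locally conformally flat.

\begin{theorem}\label{main}
Let $n\geq3$ and $\rho<\frac1{2(n-1)}$. The following are equivalent.
\begin{enumerate}
\item Every complete $n$-dimensional shrinking gradient $\rho$-Einstein soliton satisfying {\rm(C)} is standard.
\item $\rho=0$ or $\rho=\rho_n$.
\end{enumerate}
\end{theorem}

Together with the case $\rho=1/4$ from \cite{CM16}, this gives the following.

\begin{corollary}
Let $\rho\leq1/4$. All complete three-dimensional shrinking gradient $\rho$-Einstein solitons are standard if and only if $\rho\in\{0,1/5,1/4\}$.
\end{corollary}

Theorem \ref{main} follows from the results for $\rho=0$ quoted above and the next three theorems. The first one gives the compact examples. Rotationally symmetric metrics are locally conformally flat, so all our examples satisfy (C).

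\begin{theorem}\label{compact}
Let $n\geq3$, $0<\rho<\frac1{2(n-1)}$, and $\rho\neq\rho_n$. Then $\Sp^n$ carries a non-Einstein shrinking gradient $\rho$-Einstein soliton. It is invariant under $\mathrm O(n)\times\mathbb Z_2$ and has positive curvature operator.
\end{theorem}

For negative $\rho$, we find solitons with two ends which do not split.

\begin{theorem}\label{neck}
Let $n\geq3$ and $\rho<0$. Then $\R\times\Sp^{n-1}$ carries a complete shrinking gradient $\rho$-Einstein soliton $g=dr^2+a(r)^2g_{\Sp^{n-1}}$ such that $a$ is even, $a''>0$, $R>0$, and $a'(r)\to\alpha\in(0,1]$ as $r\to+\infty$. In particular, its radial sectional curvature is negative, and it is not standard.
\end{theorem}

Parts (1) and (2) of the next theorem require no bound or sign condition on the curvature.

\begin{theorem}\label{rigid}
Let $(M^n,g,f,\lambda)$ be a complete shrinking gradient $\rho$-Einstein soliton satisfying {\rm(C)}. Then it is standard in each of the following cases:
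\begin{enumerate}
\item $0<\rho<\frac1{2(n-1)}$ and $M$ is noncompact;
\item $\rho=\rho_n$;
\item $\rho<0$, $M$ is compact, and $\Ric>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $\rho<\frac1{2(n-1)}$. By Theorems \ref{compact} and \ref{rigid}, a compact non-Einstein shrinking soliton with $\Ric>0$ satisfying {\rm(C)} exists if and only if $\rho>0$ and $\rho\neq\rho_n$. We do not decide whether the assumption $\Ric>0$ in Theorem \ref{rigid}\,(3) can be removed.
\end{remark}

Our method is modelled on \cite{Mae26}. There, the soliton equation is reduced to an ODE, and completeness takes the place of curvature assumptions: a solution with the wrong sign satisfies a Riccati-type inequality and blows up at finite distance. Further signs are obtained by differentiating the ODE and using an integrating factor. We use the first idea in Lemma \ref{scalar} and the second in Lemma \ref{E}. For $\rho$-Einstein solitons the ODE has one more unknown. The main new ingredient is the family of quantities $E_b$ in Lemma \ref{E}, which singles out the values $0$ and $\rho_n$. The analysis is also related to that of \cite{Kot08}. Producing closed examples by shooting and reflection is classical (cf. \cite{Ang92,Boh98}).

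Section \ref{prelim} collects the structure theory and the ODE. Theorems \ref{compact}, \ref{neck}, and \ref{rigid} are proved in Sections \ref{s3}, \ref{s4}, and \ref{s5}, respectively.

\section{Preliminaries and lemmas}\label{prelim}

From now on, manifolds are connected, $n\geq3$, $\rho\neq0$, and $\rho<\frac1{2(n-1)}$. Set
\[
m=n-1,\quad\kappa=1-2m\rho>0,\quad\beta=\frac{m-1}{\kappa},\quad
\gamma=\frac{m-1+\beta}{2},\quad\Lambda=\frac\lambda\kappa.
\]
Then $\rho>0$ is equivalent to $\beta>m-1$, and $\rho=\rho_n$ is equivalent to $\beta=m+3$.

We use the following facts from \cite[Sections 2 and 3]{CM16} and \cite[Section 2]{CMM15}.

\begin{theorem}[\cite{CM16}, \cite{CMM15}]\label{CM}
On a gradient $\rho$-Einstein soliton, $g$ and $f$ are real analytic in harmonic coordinates, and
\begin{align}
\kappa\nabla R&=2\Ric(\nabla f),\label{dR}\\
\kappa\Delta R&=\langle\nabla R,\nabla f\rangle+2(\rho R^2+\lambda R-|\Ric|^2).\label{LR}
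\end{align}
Near a regular point of $f$, let $r$ be the signed distance from the level set through that point. Then $f$ and $R$ depend only on $r$. So do the mean curvature $H=\Delta r$, the norm of the second fundamental form $A$, and the scalar curvature of the level sets.
\end{theorem}

Write $P=\Ric(\partial_r,\partial_r)$ and $z=f'/\kappa$. By \eqref{dR}, the Riccati equation, and \eqref{sol},
\begin{equation}\label{rad}
\begin{gathered}
R'=2Pz,\qquad H'=-P-|A|^2,\\
f''=\rho R+\lambda-P,\qquad P=\kappa zH+(1-m\rho)R-m\lambda.
\end{gathered}
\end{equation}
The next lemma holds in all dimensions, without (C). For Ricci solitons it follows from \cite{Che09}, and for compact $M$ it is in \cite{CM16}.

\begin{lemma}\label{scalar}
A complete gradient $\rho$-Einstein soliton with $\lambda\geq0$ has $R\geq0$.
\end{lemma}

\begin{proof}
Set $u=-R$ and $c_0=2(\frac1n-\rho)/\kappa>0$. By \eqref{LR},
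\[
\Delta u\geq\kappa^{-1}\langle\nabla u,\nabla f\rangle+c_0u^2\qquad\text{on }\{u>0\}.
\]
Suppose that this set is not empty. Then it contains a point at which $\nabla u\neq0$. Follow the unit speed geodesic from this point in the direction of $\nabla u$, and let $[0,T)$ be the maximal interval on which $u'>0$. By \eqref{dR} and Theorem \ref{CM}, on this interval the geodesic stays in the regular set of $f$ and is normal to the level sets. Hence \eqref{rad} holds, and
\begin{equation}\label{u}
u''+(H-z)u'\geq c_0u^2.
\end{equation}
If $T<\infty$, then $P$ and $z$ are bounded, and $H$ is bounded above by \eqref{rad}. Since $u'(T)=0$, \eqref{u} gives $u''(T)>0$, which is impossible. Thus $T=\infty$ and $Pz<0$ on $[0,\infty)$.

If $z<0<P$, then $H'\leq-H^2/m$ on $[0,\infty)$, which forces $H\geq0$. The last equation of \eqref{rad} then gives $P<0$, a contradiction.

Hence $z>0$. Wherever $H\geq0$, \eqref{rad} and $u\geq u(0)>0$ give $H'\leq C_1u-H^2/m$. Since $u$ is increasing, it follows that $H\leq C_2\sqrt u$ for some $C_2>0$. Therefore
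\[
u''+C_2\sqrt u\,u'\geq c_0u^2.
\]
Choose $\delta>0$ with $u'(0)>\delta u(0)^{3/2}$ and $c_0-C_2\delta>\frac32\delta^2$. At any zero of $u'-\delta u^{3/2}$, the derivative of this function is positive. Hence $u'>\delta u^{3/2}$, that is, $(u^{-1/2})'<-\delta/2$ on $[0,\infty)$. This is a contradiction.
\end{proof}

The locally conformally flat case of the following lemma goes back to \cite{Cat12,CM16}.

\begin{lemma}\label{structure}
Let $(M,g,f,\lambda)$ be a complete soliton satisfying {\rm(C)}, with $f$ nonconstant. There is a component $\Sigma$ of a regular level set of $f$ whose normal exponential map $\Phi:\R\times\Sigma\to M$ has the following properties. The function $f\circ\Phi$ depends only on $r\in\R$, and one of the following holds.
\begin{enumerate}
\item[(W)] $\Phi^*g=dr^2+a(r)^2\bar g$, where $\bar g$ has constant curvature $\epsilon\in\{-1,0,1\}$.
\item[(T)] $n=3$ and, locally on $\Sigma$, $\Phi^*g=dr^2+a_1(r)^2d\theta_1^2+a_2(r)^2d\theta_2^2$, with $a_1'/a_1\neq a_2'/a_2$ at $r=0$.
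\end{enumerate}
The function $f$ and the warping functions are analytic on $\R$. If $I\ni0$ is the maximal interval on which the warping functions are positive, then $M=\Phi(\bar I\times\Sigma)$.
\end{lemma}

\begin{proof}
Let $n\geq4$. The tensor $S=\Ric-\frac R{2m}g=\psi(r)g-\nabla^2f$ is Codazzi. Let $e$ be a unit vector tangent to a level set. The identity $(\nabla_{\partial_r}S)(e,e)=(\nabla_eS)(\partial_r,e)$ and the Ricci identity show that $\sec(\partial_r,e)$ is independent of $e$. Since $(n-2)\sec(\partial_r,e)=S(e,e)+S(\partial_r,\partial_r)$, the level sets are umbilic. They have constant curvature by the Gauss equation, so (W) holds for small $r$.

Let $n=3$. By Theorem \ref{CM}, the principal curvatures depend only on $r$. If all regular level sets are umbilic, we again obtain (W). Otherwise choose $\Sigma$ nonumbilic. By \eqref{dR}, $\Ric(\partial_r,e)=0$, so the Codazzi equation gives $\operatorname{div}A=0$. As the principal curvatures are constant and distinct, the principal directions are parallel on $\Sigma$, and $\Sigma$ is flat. By \eqref{sol}, the radial curvature operator is $(\rho R+\lambda+P-R/2)\mathrm{Id}-f'A$. The Riccati equation therefore shows that the principal directions are parallel along the normal geodesics. This gives (T) for small $r$.

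In both cases, the Jacobi fields associated with $\Phi$ are the warping functions times parallel fields. By analyticity, all these statements extend to $r\in\R$. Finally, every point is joined to the closed set $\Sigma$ by a shortest geodesic, which has no interior focal point.
\end{proof}

Now consider $g=dr^2+a(r)^2\bar g$ as in (W), with $f=f(r)$. Set
\[
x=\frac{a'}a,\qquad K=-\frac{a''}a,\qquad L=\frac{\epsilon-a'^2}{a^2},\qquad D=L-K.
\]
The curvature operator has eigenvalues $K$ and $L$, and $R=2mK+m(m-1)L$. Equation \eqref{sol} reads
\[
mK+f''=\rho R+\lambda=K+(m-1)L+xf'.
\]
This is equivalent to
\begin{equation}\label{ode}
K+\gamma L+xz=\Lambda,\qquad z'=xz+\beta D.
\end{equation}
For $a>0$, this is a regular ODE for $(a,a',z)$. It is invariant under the {\it reflection} which replaces $(a(r),z(r))$ by $(a(2r_0-r),-z(2r_0-r))$. By definition and by differentiating the first equation of \eqref{ode}, we obtain
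\begin{equation}\label{sys}
x'=-K-x^2,\qquad L'=-2xD,\qquad K'=Kz+(m-1)xD.
\end{equation}
Consequently,
\begin{equation}\label{cons}
(a^{m+1}D)'=-a^{m+1}Kz,\qquad\Big(\frac za\Big)'=\frac{\beta D}a,\qquad R'=2mKz.
\end{equation}
The equations \eqref{sys} are linear and homogeneous in $(K,L)$, and also in $(x,K)$, if the remaining factors are regarded as coefficients. So if either pair vanishes at a point where $a>0$, it vanishes identically.

A {\it pole} is a zero of $a$ near which the curvature is bounded. At a pole, $\epsilon=1$, $|a'|=1$, and $K=L$.

\begin{lemma}\label{pole}
For all $\ell,\Lambda\in\R$, there is a unique solution of \eqref{ode} on an interval $r>0$ with a pole at $r=0$ and $K(0)=L(0)=\ell$. It defines a smooth soliton on a ball in $\R^n$. At the pole, $D=O(a^2)$ and
\[
z/a\to c:=\Lambda-(1+\gamma)\ell.
\]
The functions $a,a',K,L,z/a$ depend continuously on $(\ell,\Lambda)$, uniformly on compact intervals of existence $[0,r_1]$.
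\end{lemma}

\begin{proof}
Near the pole we use $a$ as the variable. Then $a'^2=1-a^2L$ and $K=L+\frac a2L_a$. By \eqref{ode}, the first equation of \eqref{cons} becomes
\begin{equation}\label{La}
L_{aa}+\frac{m+2}aL_a=\mathcal F:=\frac{2K(\Lambda-K-\gamma L)}{1-a^2L}.
\end{equation}
Conversely, given a solution of \eqref{La}, define $z$ by the first equation of \eqref{ode}. Differentiation then gives the second one. The map
\[
L\mapsto\ell+\int_0^at^{-m-2}\int_0^ts^{m+2}\mathcal F\,ds\,dt
\]
is a contraction of a ball in $C^1([0,\delta])$ for small $\delta$, locally uniformly in $(\ell,\Lambda)$. This proves existence, uniqueness, and continuous dependence.

Equation \eqref{La} is the radial form of an equation $\Delta L=\mathcal F(|y|^2,L,y\cdot\nabla L)$ on $\R^{m+3}$. By elliptic regularity, $L$ is a smooth function of $a^2$. Hence, for $y\in\R^n$ with $|y|=a$, both
\[
g=|dy|^2+\frac{L\,(y\cdot dy)^2}{1-|y|^2L}\quad\text{and}\quad
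df=\frac{\kappa(\Lambda-K-\gamma L)}{1-|y|^2L}\,y\cdot dy
\]
are smooth.
\end{proof}

For $c=0<\ell$ this solution is the round sphere, and for $\ell=0$ it is flat.

\begin{lemma}\label{E}
For $b>0$, set $E_b=Kz+bxD$. Then
\begin{equation}\label{E1}
\begin{split}
E_b'={}&(z+(1-b)x)E_b\\
&+D\big\{(m-1-b)xz+(\beta-b)K-b(m+3-b)x^2\big\}.
\end{split}
\end{equation}
Wherever $K\neq0$,
\begin{equation}\label{E2}
E_\beta'=\phi E_\beta+\frac{\beta x^2D}{K}\big\{(\beta-m+1)L-4K\big\},
\end{equation}
where $\phi=z+(1-\beta)x+(m-1-\beta)xD/K$.
\end{lemma}

\begin{proof}
Using \eqref{ode}, \eqref{sys}, and $D'=-(m+1)xD-Kz$, we get
\[
E_b'=(z+(1-b)x)Kz+D\big\{(m-1)xz+(\beta-b)K-b(m+2)x^2\big\}.
\]
Substituting $Kz=E_b-bxD$ gives \eqref{E1}. For \eqref{E2}, take $b=\beta$ and substitute $z=(E_\beta-\beta xD)/K$ inside the braces of \eqref{E1}.
\end{proof}

We call the last terms of \eqref{E1} and \eqref{E2} the {\it source terms}. Near a pole with $K>0$, the integrating factor $\omega$ of either equation is comparable to $a^{b-1}$, and $E_b=O(a)$. Therefore
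\begin{equation}\label{bdry}
\omega E_b\to0\quad\text{at the pole}.
\end{equation}
In particular, starting from such a pole, $E_b$ has the sign of the source term as long as that sign does not change.

\section{Proof of Theorem \ref{compact}}\label{s3}

In this section $\beta>m-1$ and $\beta\neq m+3$. Consider the solution of Lemma \ref{pole} with $\ell>0$ and $c\neq0$. Let $(0,r_*)$ be the maximal interval on which it exists and satisfies $x>0$ and $z\neq0$. There $z$ has the sign of $c$.

\begin{claim}\label{c1}
On $(0,r_*)$ we have $K>0$, $L>0$, and $cD<0$. If $\Lambda>0$, then $a$ is bounded on $(0,r_*)$. If $a$ is bounded, then $r_*<\infty$, the solution extends past $r_*$, the three inequalities hold at $r_*$, and $xz=0$ at $r_*$.
\end{claim}

\begin{proof}
As long as $K>0$, we have $0<a'<1$, and so $L>0$. By \eqref{sys},
\[
(a^{m-1}e^{-f/\kappa}K)'=(m-1)a^{m-1}e^{-f/\kappa}xL>0.
\]
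Thus $K$ stays positive. By \eqref{cons}, $cD<0$, the function $a^{m+1}|D|$ is increasing, and $|z|/a$ is decreasing.

Let $\Lambda>0$. If $c<0$, then $K<L$ and $xz<0$, so \eqref{ode} gives $(1+\gamma)L>\Lambda$. If $c>0$, then $L'>0$, so $L\geq\ell$. In both cases $a^2\leq1/L$ is bounded.

If $a$ is bounded, then $|D|/a$ has a positive lower bound away from the pole. Hence $|z|/a$ decreases at a definite rate, and $r_*<\infty$. Near $r_*$, the triple $(a,a',z)$ stays in a compact subset of $\{a>0\}$, so the solution extends. The inequalities persist at $r_*$ by the monotonicity above and by $0\leq a'(r_*)<1$.
\end{proof}

Let $\Lambda>0$. We say that $(\ell,\Lambda)$ is of {\it type X} if $x(r_*)=0\neq z(r_*)$, and of {\it type Z} if $z(r_*)=0\neq x(r_*)$. In type X we have $x'(r_*)=-K\neq0$, and in type Z we have $z'(r_*)=\beta D\neq0$. By Lemma \ref{pole}, both types are open conditions.

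Suppose that $(\ell,\Lambda)$ is of neither type. Then $a'(r_*)=z(r_*)=0$, so the solution is invariant under reflection in $r_*$ and has a second pole at $2r_*$. It defines a smooth $\mathrm O(n)\times\mathbb Z_2$-invariant shrinking soliton on $\Sp^n$. Since $K,L>0$ and $D\neq0$ away from the poles, it has positive curvature operator and is not Einstein.

It is therefore enough to show that both types occur in one of the connected sets
\[
U_-=\{\ell>0,\ \Lambda>0,\ c<0\},\qquad U_+=\{\ell>0,\ \Lambda>0,\ c>0\}.
\]
We begin near the round sphere.

\begin{claim}\label{c2}
Let $\ell=1$ and let $|c|$ be small. If $\beta<m+3$ and $c<0$, the type is X. If $\beta>m+3$ and $c>0$, the type is Z.
\end{claim}

\begin{proof}
For $c=0$ the solution is $a=\sin r$, $z=0$. Thus $r_*<2$ for small $|c|$, and $K\to1$, $xz\to0$ uniformly on $[0,2]$ as $c\to0$. For $b=m+3$, the source term of \eqref{E1} is
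\[
D\{(\beta-m-3)K-4xz\}.
\]
In both cases it is negative on $(0,r_*]$. By \eqref{bdry},
\[
Kz+(m+3)xD<0\qquad\text{at }r_*.
\]
If $c<0$, then $xD\geq0$, so $z(r_*)<0$. If $c>0$, then $Kz\geq0$, so $x(r_*)\neq0$.
\end{proof}

\noindent Case 1. $m-1<\beta<m+3$.

By Claim \ref{c2}, type X occurs in $U_-$. We show that $(1,\Lambda)$ is of type Z for small $\Lambda>0$. For any solution with $c<0$, set
\[
q=\frac KL\in(0,1),\qquad\Psi=q^2-(m+1)\log(a^2L),\qquad q_0=\frac{\beta-m+1}4.
\]
By \eqref{sys},
\begin{equation}\label{q}
q'=qz+x(1-q)(m-1+2q),\qquad(\log(a^2L))'=2qx.
\end{equation}
Hence $\Psi'=2q(q'-(m+1)x)\leq0$ on $(0,r_*)$. Also $q^2\leq\Psi$, because $a^2L=1-a'^2\leq1$.

\begin{claim}\label{c3}
For the steady solution $(\ell,\Lambda)=(1,0)$, there exists $r_1\in(0,r_*)$ such that $E_\beta(r_1)>0$ and $\Psi(r_1)<q_0^2$.
\end{claim}

\begin{proof}
If $a$ were bounded, Claim \ref{c1} would give $K+\gamma L+xz>0$ at $r_*$, contrary to $\Lambda=0$. So $s=\log a$ ranges over $\R$. Set $\tau=L/x^2=(1-a'^2)/a'^2$. By \eqref{ode}, $z/x=-(q+\gamma)\tau$. Thus
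\[
\frac{dq}{ds}=-q(q+\gamma)\tau+(1-q)(m-1+2q),\qquad\frac{d\tau}{ds}=2q\tau(1+\tau).
\]
If the increasing function $\tau$ were bounded, then $dq/ds\geq m-1-Cq$ for some $C>0$. This gives $\liminf_{s\to\infty}q>0$, and hence $\tau\to\infty$, a contradiction. So $\tau\to\infty$, that is, $a^2L\to1$. Now $dq/ds\leq m+1-\gamma\tau q$ gives $q\to0$. Therefore $\Psi\to0$ and $\limsup_{s\to\infty}dq/ds\geq0$. Finally, by \eqref{q},
\[
E_\beta=xL\Big\{\frac{dq}{ds}+(1-q)(\beta-m+1-2q)\Big\}.
\]
Since $\beta>m-1$, this is positive along a sequence $s\to\infty$.
\end{proof}

For small $\Lambda>0$, the solution with parameters $(1,\Lambda)$ has $r_*>r_1$ and satisfies the same two inequalities at $r_1$. Since $\Psi$ is nonincreasing, $q<q_0$ on $[r_1,r_*]$. Hence the source term of \eqref{E2} is nonnegative there, and $E_\beta(r_*)>0$. As $Kz\leq0$, we obtain $x(r_*)>0$. So the type is Z.

\medskip
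\noindent Case 2. $\beta>m+3$.

By Claim \ref{c2}, type Z occurs in $U_+$. We show that $(\ell,1)$ is of type X for small $\ell>0$. For $\ell=0$ the solution is $a=z=r$. Set $r_1=2\sqrt\beta$. For small $\ell>0$ we have $r_*>r_1$. On $[r_1,r_*]$ we have $L>0$, $a''<0$, and $a\geq a(r_1)$. Thus
\[
\Big(\frac za\Big)'=\frac{\beta(L-K)}a\geq\frac{\beta a''}{a^2}\geq\frac{\beta a''}{a(r_1)^2}.
\]
Since $0\leq a'\leq1$, integration gives
\[
\frac{z(r_*)}{a(r_*)}\geq\frac{z(r_1)}{a(r_1)}-\frac\beta{a(r_1)^2}.
\]
The right-hand side tends to $3/4$ as $\ell\to0$. So the type is X, and Theorem \ref{compact} is proved. \qed

\section{Proof of Theorem \ref{neck}}\label{s4}

In this section $0<\beta<m-1$ and $\epsilon=1$. For $0\leq k\leq\frac{m-1}2$, we solve \eqref{ode} with
\[
a(0)=1,\qquad a'(0)=z(0)=0,\qquad\Lambda=\gamma-k>0.
\]
Then $a$ is even, $K(0)=-k$, $L(0)=1$, and $R(0)=m(m-1-2k)$.

For $0<k<\frac{m-1}2$, let $[0,r_k)$ be the maximal interval on which the solution exists and $K<0<R$. On $(0,r_k)$ we have $0<-K<\frac{m-1}2L$. Hence $0<a'<1$, $a>1$, and $0<D<\frac{m+1}2$. By \eqref{cons}, $z/a$ is increasing and has bounded derivative.

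Suppose that $r_k<\infty$. Then the solution extends past $r_k$, and $x,z>0$ at $r_k$. Since $K$ and $L$ cannot vanish together, exactly one of the following holds at $r_k$:
\begin{enumerate}
\item[(a)] $K=0$, $R>0$, and $K'=(m-1)xL>0$;
\item[(b)] $R=0$, $K<0$, and $R'=2mKz<0$.
\end{enumerate}
Both are open conditions on $k$. We show that both occur.

For $k=\frac{m-1}2$, we have $R(0)=0$, $K(0)<0$, and $z'(0)>0$. By \eqref{cons}, there is a small $r_1>0$ such that $K<0$ on $[0,r_1]$ and $R(r_1)<0$. Hence (b) holds for $k$ close to $\frac{m-1}2$.

For $k=0$, the solution is the cylinder $a=1$, $z=\beta r$. Set $X=\partial_kx$ and $Y=-\partial_kK$ at $k=0$. By \eqref{sys},
\[
X'=Y,\qquad Y'=\beta rY-(m-1)X,\qquad X(0)=0,\qquad Y(0)=1.
\]
Hence $Y'(0)=0$ and
\[
(e^{-\beta r^2/2}Y')'=-(m-1-\beta)e^{-\beta r^2/2}Y.
\]
If $Y\geq0$ on $[0,\infty)$, then $Y'$ is bounded above by a negative constant on $[1,\infty)$, which is absurd. So $Y(r_2)<0$ for some $r_2>0$. For small $k>0$, we then have $K(r_2)>0$, while $R>0$ on $[0,r_2]$. Hence (a) holds.

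By connectedness, $r_k=\infty$ for some $k\in(0,\frac{m-1}2)$. This solution is defined on $\R$ and gives a complete shrinking soliton with $a''>0$ and $R>0$. The function $a'$ increases to a limit $\alpha\in(0,1]$. \qed

\begin{remark}
By \eqref{ode}, $xz$ is bounded on this solution. Hence $|\nabla f|$ grows at most linearly, and the vector field $\nabla f$ is complete.
\end{remark}

\section{Proof of Theorem \ref{rigid}}\label{s5}

If $f$ is constant, then $g$ is Einstein with $(\frac1n-\rho)R=\lambda>0$. By (C), it has constant positive curvature. So we assume that $f$ is nonconstant and apply Lemma \ref{structure}. By analyticity and completeness, it is enough to show that $\Phi^*g$ is locally isometric to one of the three models on $I\times\Sigma$.

By Lemma \ref{scalar}, $R\geq0$. If $\rho>0$, then \eqref{rad} gives
\begin{equation}\label{drift}
(f'-H)'=\rho R+\lambda+|A|^2\geq\lambda\qquad\text{on }I.
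\end{equation}
In case (3) of the theorem, $P$ has a positive lower bound, so $I$ is bounded by the Riccati equation. At a finite endpoint of $I$, a warping function vanishes while the curvature stays bounded.

\medskip
\noindent Case 1. The metric has the form (T).

We show that this case does not occur. Here $m=2$ and $\beta=1/\kappa$. With $x_i=a_i'/a_i$ and $K_i=-a_i''/a_i$, set
\[
x=\frac{x_1+x_2}2,\quad\sigma=\frac{x_1-x_2}2,\quad K=\frac{K_1+K_2}2,\quad L=\sigma^2-x^2,\quad D=L-K.
\]
Then $H=2x$ and $R=4K+2L$. The soliton equation is
\[
2K+f''=\rho R+\lambda=K_i+L+x_if'\qquad(i=1,2).
\]
It follows that \eqref{ode} still holds, and that
\begin{equation}\label{tor}
x'=-K-x^2-\sigma^2,\qquad\sigma'=(f'-H)\sigma.
\end{equation}
In particular, $\sigma$ has no zero in $I$.

\begin{claim}
The interval $I$ is bounded and $M$ is compact.
\end{claim}

\begin{proof}
We may assume $\rho>0$. Since $R\geq0$, \eqref{tor} gives $x'\leq-\frac32x^2-\frac12\sigma^2$. Suppose that $I$ is unbounded. After a reflection, it is unbounded above. Then $x\geq0$, since otherwise $x$ blows up, and so $\int^\infty\sigma^2dr<\infty$. But $|\sigma|\to\infty$ by \eqref{drift} and \eqref{tor}, a contradiction.

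Hence $I$ is bounded, and $f$ is bounded on $M=\Phi(\bar I\times\Sigma)$. A complete manifold with $\Ric+\nabla^2f\geq\lambda g$, $\lambda>0$, and $f$ bounded is compact \cite[Theorem 1.4]{WW09}.
\end{proof}

This excludes (T) in case (1) of the theorem. In cases (2) and (3) we have $\beta\leq5$. From \eqref{tor} and \eqref{ode},
\[
L'=2\kappa\sigma^2z-2xD,\qquad K'=Kz+xD-\kappa\sigma^2z.
\]
Set $F=z'-2xz=\beta D-xz$. These equations and $R=6K+2D$ give
\[
F'+4xF=z\{4L+(1-\beta)K\}=z\Big\{\eta(F+xz)+\frac{5-\beta}6R\Big\},\qquad\eta=\frac{7+\beta}{3\beta}.
\]
We also have $(z^2)'+4xz^2=2zF+8xz^2$. Therefore
\[
G=F-\frac\eta8z^2\quad\text{and}\quad\omega=(a_1a_2)^2e^{-3\eta f/(4\kappa)}
\]
satisfy
\begin{equation}\label{G}
(\omega G)'=\omega z\Big\{\frac{3\eta^2}{32}z^2+\frac{5-\beta}6R\Big\}.
\end{equation}
The expression in braces is positive wherever $z\neq0$. By \eqref{ode}, $xz$ is bounded on $I$. So $G$ is bounded, and $\omega G\to0$ at both ends of $I$.

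Since $z$ is analytic on $\R$ and not identically zero, it has a strict sign $\varsigma\in\{\pm1\}$ just to the right of $\inf I$. Suppose that $z$ has a first zero $r_1\in I$. Then $\varsigma G(r_1)>0$ by \eqref{G}. This is impossible, because $G(r_1)=z'(r_1)$ and $\varsigma z'(r_1)\leq0$. So $z$ has no zero in $I$, and $\omega G$ is strictly monotone. This contradicts its vanishing at both ends.

\medskip
\noindent Case 2. The metric has the form (W).

Every finite endpoint of $I$ is a pole. Since $R\geq0$, we have $K\geq-\frac{m-1}2L$.

If $\epsilon\leq0$, then there is no pole, and $L\leq0\leq K$. So $a$ is positive and concave on $\R$, hence constant. Then \eqref{ode} gives $\Lambda=\gamma L\leq0$, a contradiction. Thus $\epsilon=1$, and $\Sigma$ is compact.

Suppose that $|a'|>1$ somewhere, say $a'>1$. Since $a''<0$ wherever $a'>1$, the function $a'$ increases as $r$ decreases. So $a$ reaches zero with $a'>1$, which is impossible at a pole. Hence $|a'|\leq1$ and $L\geq0$.

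If $L=0$ at a point of $I$, then $L'=0$ and $x\neq0$ there. So $K=0$ there, and the metric is flat. If $L=0$ at a pole, the metric is flat by Lemma \ref{pole}. If $x$ and $K$ vanish at the same point of $I$, then $a$ is constant and we obtain the cylinder. From now on we may therefore assume that
\begin{equation}\label{assume}
L>0\ \text{ on }\bar I,\qquad(x,K)\neq(0,0)\ \text{ on }I.
\end{equation}

\begin{claim}\label{Kpos}
We have $K>0$ on $\bar I$.
\end{claim}

\begin{proof}
This is clear in case (3) of the theorem, so let $\beta>m-1$. At a pole, $K=L>0$. At a zero of $K$ we have $K'=(m-1)xL\neq0$ by \eqref{assume}. It is thus enough to exclude a component $J$ of $\{K<0\}$. On $J$ we have $a''>0$ and $D>L>0$.

Suppose that $x(r_0)=0$ for some $r_0\in J$. After a reflection, $z(r_0)\geq0$. Note that $E_{m-1}=K'$, so $E_{m-1}(r_0)\leq0$. For $b=m-1$, the source term of \eqref{E1} is
\[
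D\{(\beta-m+1)K-4(m-1)x^2\},
\]
which is negative on $J$. Hence $K$ is decreasing on $J\cap(r_0,\infty)$. So $J$ is unbounded above, and $a''=-Ka$ has a positive lower bound on $(r_0,\infty)$. This contradicts $|a'|\leq1$.

Otherwise, after a reflection, $x>0$ on $J$. At a finite left endpoint of $J$ we would have $K=0$ and $K'=(m-1)xL>0$, which is impossible. So $J$ is unbounded below. As $r\to-\infty$, $a$ is bounded and $a'$ stays away from $1$. Hence $(z/a)'\geq\beta L/a$ has a positive lower bound, and $z<0$ near $-\infty$. There,
\[
(a^{m-1}K)'=a^{m-1}\{Kz+(m-1)xL\}>0.
\]
Thus $a^{m-1}K\leq-\delta$ near $-\infty$ for some $\delta>0$. Since $m\geq2$ and $a$ is bounded, $a''\geq\delta a^{2-m}$ has a positive lower bound near $-\infty$. This again contradicts $|a'|\leq1$.
\end{proof}

\begin{claim}
The interval $I$ is bounded.
\end{claim}

\begin{proof}
We may assume $\rho>0$. Suppose, after a reflection, that $I$ is unbounded above. Since $a$ is concave and positive, $x\geq0$. By $x'\leq-K$, the function $x$ is bounded near $+\infty$, and $\int^\infty K\,dr<\infty$. On the other hand, \eqref{drift} and $H=mx\geq0$ give $z\to+\infty$. So
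\[
K'\geq K\{z-(m-1)x\}>0
\]
for large $r$. This is a contradiction.
\end{proof}

Hence $M=\Phi(\bar I\times\Sigma)$ is compact, which proves (1). Moreover, both ends of $I$ are poles, and $x$ has exactly one zero $r_e$.

\medskip
\noindent Case 2-a. $\rho=\rho_n$, that is, $\beta=m+3$.

Now \eqref{E2} becomes
\[
E_\beta'=\phi E_\beta+\frac{4\beta x^2D^2}K.
\]
Multiply by the integrating factor $\omega$ and integrate over $I$. By \eqref{bdry},
\[
\int_I\omega\,\frac{x^2D^2}K\,dr=0.
\]
Thus $D\equiv0$, and the metric has constant positive curvature. This proves (2).

\medskip
\noindent Case 2-b. $\rho<0$, that is, $\beta<m-1$.

Translate $r$ so that the left pole is at $0$, and let $c$ be as in Lemma \ref{pole}. If $c=0$, the metric is round. So assume $c\neq0$, and make the same assumption at the other pole.

Suppose that $z$ has a first zero $r_1\in(0,r_e]$. By \eqref{cons}, $cD<0$ on $(0,r_1]$. Since $(\beta-m+1)L-4K<0$, the source term of \eqref{E2} has the sign of $c$ on $(0,r_1)$. By \eqref{bdry}, $cE_\beta(r_1)>0$. But $cE_\beta=\beta cxD\leq0$ at $r_1$, a contradiction.

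Hence $cz>0$ and $cD<0$ on $(0,r_e]$, and so $zD<0$ at $r_e$. Reflection in $r_e$ exchanges the poles, reverses the sign of $z(r_e)$, and preserves $D(r_e)$. The same argument from the other pole therefore gives $zD>0$ at $r_e$. This contradiction proves (3). \qed

\end{document}
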